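# Reachable states and optimal controls for convex conservation laws with any number of flux discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+F(x,u)_x=0$ with the initial datum as control. The flux has finitely many interfaces, each with an arbitrary connection. It is convex in $u$, but need not be smooth or strictly convex. We prove that a profile is reachable if and only if it satisfies one explicit Oleinik-type inequality, and that the reachable set is a lattice. We give a necessary and sufficient condition for exact controllability from a bounded interval. We also solve a class of nonconvex optimal control problems. For uniformly convex fluxes, a recursion with $n^2$ steps yields a control whose cost is within $C/n$ of the global minimum.

## 1. Setting and previous results

Let $\Sigma=\{a_1<\dots<a_N\}$ with $N\ge0$. Call the components $I_0,\dots,I_N$ of $\mathbb R\setminus\Sigma$ *layers*, and let $F(x,\cdot)=f_i$ for $x\in I_i$. We assume:

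**(H)** Each $f_i:\mathbb R\to\mathbb R$ is convex and superlinear, and has a unique minimum point $\theta_i$.

Put $\theta(x)=\theta_i$ on $I_i$. At each $a_j$ fix a *connection* [AMG1], that is, states $A_j\le\theta_{j-1}$ and $B_j\ge\theta_j$ with $f_{j-1}(A_j)=f_j(B_j)=:\kappa_j$. A connection is determined by its level $\kappa_j\ge\max(\min f_{j-1},\min f_j)$.

We use the usual notion of entropy solution [BKT, AT1]. It is a bounded weak solution of $u_t+F(x,u)_x=0$, weak-* continuous in $t$, such that $u(t)\to u_0$ in $L^1_{loc}$ as $t\downarrow0$ and
$$\partial_t|u-k|+\partial_x\big[\operatorname{sgn}(u-k)(F(x,u)-F(x,k))\big]\le0\quad\text{in }\mathcal D'(U\times(0,\infty)) \tag{1}$$
for the following pairs $(U,k)$:

- **(E1)** $U=I_i$, and $k$ is a constant;
- **(E2)** $U=I_{j-1}\cup\{a_j\}\cup I_j$, and $k=A_j\mathbf 1_{x<a_j}+B_j\mathbf 1_{x>a_j}$.

This solution exists and is unique (Proposition 8). We denote it by $\mathcal S_tu_0$. Fix $T>0$ and let $\mathcal R=\mathcal S_T(L^\infty(\mathbb R))$ be the reachable set.

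The control results known to me for discontinuous flux all concern one interface.

- Adimurthi, Ghoshal and Marcati [AGM] considered strictly convex $C^1$ fluxes and the lowest connection. Their description of $\mathcal R$ omitted reflected characteristics and was revised by Adimurthi and Ghoshal [AG]. The revision gives a sufficient condition for exact controllability from a bounded interval, and a minimizer for a particular quadratic cost.
- Ancona and Chiri [AC] obtained Oleinik-type conditions and compactness for general connections.
- The best result is due to Ancona and Talamini [AT1], who found profiles missed in [AG, AC]. For **one interface and uniformly convex $C^2$ fluxes**, they characterize $\mathcal R$ in four theorems that combine Oleinik-type estimates with pointwise constraints. They also show that $\mathcal R$ is the fixed-point set of a backward–forward operator. In [AT2] they describe all data leading to a given profile.

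For $N=0$, nonsmooth convex fluxes are treated in [EZ], and [AGG] reduces an optimal control problem to a projection onto a convex set. For fluxes smooth in $x$, [CPS] proves a backward–forward criterion and shows that monotonicity of the feet of characteristics is necessary.

## 2. Results

Set $m=\min f_i$ on $I_i$ and $m(a_j)=\kappa_j$. For $x\notin\Sigma$ and $E\ge m(x)$, let $p^-(x,E)\le p^+(x,E)$ be the roots of $F(x,p)=E$. Put
$$d_E(y,x)=\int_y^xp^{\pm}(s,E)\,ds,$$
where $\pm$ is the sign of $x-y$. Let $M(y,z,x)$ be the maximum of $m$ on the convex hull of $\{y,z,x\}$. Define
$$D(y,x)=\min_{z\in\{y\}\cup\Sigma}\ \max_{E\ge M(y,z,x)}\big[d_E(y,z)+d_E(z,x)-ET\big]. \tag{2}$$
Evaluating $D$ takes at most $N+1$ concave maximizations in one variable.

Let $P_y(x)$ be the upper right derivative of $D(y,\cdot)$ at $x$. We call $P_y$ the *fan* issued from $y$. We shall see that $P_y(x)$ is nonincreasing in $y$. For a.e. $x$ it equals $p^\pm(x,E)$, where $(z,E)$ is optimal in (2) and $\pm$ is the sign of $x-z$. Its two generalized inverses are
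$$Y^-(x,p)=\inf\{y:P_y(x)\le p\},\qquad Y^+(x,p)=\sup\{y:P_y(x)\ge p\}.$$

Let $\Omega$ be an open interval and $\omega\in L^\infty(\Omega)$. We say that $y$ is a *foot* of $\omega$ at $x$ if
$$\omega\ge P_y\ \text{ a.e. on }\Omega\cap(-\infty,x),\qquad \omega\le P_y\ \text{ a.e. on }\Omega\cap(x,\infty). \tag{3}$$
We consider two conditions on $\omega$.

- **(C)** For every $y\in\mathbb R$, (3) holds for some $x\in[-\infty,\infty]$. That is, $\omega$ crosses each fan at most once, and only downwards.
- **(O)** There is a null set $Z$ such that
$$Y^-(x,\omega(x))\le Y^+(x',\omega(x'))\qquad\text{for all }x<x'\text{ in }\Omega\setminus Z.$$

For $N=0$ and $f\in C^1$, (O) is the classical condition that $x-Tf'(\omega(x))$ be nondecreasing.

If $V$ is a primitive of $\omega$, set
$$v^*(y)=\sup_{x\in\overline\Omega}\,[V(x)-D(y,x)]. \tag{4}$$
For $\Omega=\mathbb R$, the backward operator is $\mathcal S_T^-\omega=(v^*)'$.

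**Theorem 1 (reachable set).** Assume (H). For $\omega\in L^\infty(\mathbb R)$, the following are equivalent:

1. $\omega\in\mathcal R$;
2. $\omega$ satisfies (C) on $\mathbb R$;
3. $\omega$ satisfies (O) on $\mathbb R$;
4. $\omega=\mathcal S_T\mathcal S_T^-\omega$.

Moreover:

**(a)** $\mathcal R$ is closed under pointwise maximum, pointwise minimum, and weak-* limits of sequences.

**(b)** For $E\ge\max m$, both $\mathcal S_t$ and $\mathcal S_T^-$ preserve the constraint $F(x,u)\le E$.

**(c)** Let $\omega\in\mathcal R$. Then $\mathcal S_Tu_0=\omega$ if and only if $u_0$ has a primitive $v\ge v^*$ such that, at every $x$, some foot $y$ of $\omega$ satisfies $v(y)=v^*(y)$.

By (b), the theorem also covers traffic models with bounded densities and triangular flux diagrams. One takes $u$ to be minus the density, extends the fluxes superlinearly, and sets $E=0$.

**Theorem 2 (exact control from a bounded interval).** Assume (H). Let $(b_1,b_2)$ and $\Omega=(c_1,c_2)$ be any bounded intervals, and let $W\in L^\infty(\Omega)$. The following are equivalent:

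1. For every $\bar u\in L^\infty(\mathbb R)$ there is $u_0\in L^\infty(\mathbb R)$ with $u_0=\bar u$ outside $(b_1,b_2)$ and $\mathcal S_Tu_0=W$ on $\Omega$.
2. $W$ satisfies (O) on $\Omega$, and $P_\beta\le W\le P_\alpha$ a.e. on $\Omega$ for some $b_1<\alpha\le\beta<b_2$.

Next we minimize
$$\mathcal J(u_0)=\int_{\mathbb R}\ell(x,\mathcal S_Tu_0(x))\,dx$$
over all $u_0\in L^\infty(\mathbb R)$. The integrand $\ell\ge0$ is measurable in $x$, continuous in its second variable, and bounded on bounded sets. We assume that there are $R_0,K_0$ with these properties:

- For $|x|\le R_0$, $\ell(x,\cdot)$ is nonincreasing on $(-\infty,-K_0]$ and nondecreasing on $[K_0,\infty)$.
- For $|x|>R_0$, $\ell(x,\cdot)$ vanishes at $\theta(x)$, is nonincreasing to its left, and is nondecreasing to its right.

For example, let $k$ be bounded and equal to $\theta$ outside a compact set. One may take $\ell=|p-k(x)|^r$ with $r\ge1$ or, for $C^1$ fluxes, $\ell=|F_u(x,p)-F_u(x,k(x))|^2$.

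Let $\delta(x)=\min(1,\operatorname{dist}(x,\Sigma))$. Given $R$ and $n$, choose $-R=x_0<\dots<x_n=R$ so that $\delta^{-1/2}$ has the same integral over all cells $J_i=(x_{i-1},x_i)$. A *staircase* is a profile equal to $\theta$ outside $[-R,R]$ and to $P_{x_{j(i)}}$ on $J_i$, where $1\le j(1)\le\dots\le j(n)\le n$. The least cost of a staircase is the number $G_{n,n}$ given by
$$G_{i,j}=\min\Big\{G_{i,j-1},\ G_{i-1,j}+\int_{J_i}\ell(x,P_{x_j}(x))\,dx\Big\}, \tag{5}$$
with $G_{0,j}=0$, and $G_{i,0}=\infty$ for $i\ge1$. Indeed, $G_{i,j}$ is the least cost of the first $i$ cells using indices at most $j$. Backtracking gives a best staircase $\omega_n$.

**Theorem 3 (optimal control).** Assume (H). There is $R$, depending only on the fluxes, interfaces, connections, $T$, $R_0$ and $K_0$, such that the following hold.

**(a)** Suppose that all $f_i$ are strictly convex, or that $\ell(x,\cdot)$ is convex for every $x$. Then $\mathcal J$ has a minimizer equal to $\theta$ outside $[-R,R]$. The set of optimal terminal states is closed under maximum and minimum.

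**(b)** Suppose that all $f_i$ are uniformly convex, and that $\ell(x,\cdot)$ is locally Lipschitz, uniformly for $|x|\le R$. Then $u_{0,n}=\mathcal S_T^-\omega_n$ reaches $\omega_n$ exactly, and
$$\mathcal J(u_{0,n})=G_{n,n}\le\min\mathcal J+C/n,$$
with $C$ independent of $n$.

The last result shows that convexity cannot be dropped from Theorem 1. For $N=0$, the backward operator is the Kruzhkov semigroup of the flux $-f$, and this definition makes sense for any $f$.

**Proposition 4.** Let $N=0$, and let $f\in C^2$ be superlinear and not convex. Then some $\omega\in\mathcal R$ satisfies $\mathcal S_T\mathcal S_T^-\omega\ne\omega$.

### What is new

Theorem 1 removes three hypotheses from the characterizations in [AT1, AT2]: a single interface, smoothness, and uniform (even strict) convexity. To my knowledge, the following are new even for one interface and smooth uniformly convex fluxes:

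- the characterization by the single condition (O), or by (C), and the lattice property;
- the necessary and sufficient form of the exact controllability theorem of [AGM, AG];
- an algorithm for the global optimum with a proved rate.

The rate holds although $\mathcal R$ need not be convex and solutions need not be $BV$ near an interface [ADGG]. The particular cost in [AGM, AG] changes its integrand at a point depending on the control, so it is not of the form $\mathcal J$, and Theorem 3 makes no claim about it.

**Example.** Take $\Sigma=\{0\}$, $f_0=f_1=u^2/2$, $\kappa_1=1/2$ and $T=1$. For $0<x<1$, put $s(x)=(1-\sqrt x)^2$. Formula (2) gives $P_y(x)=1$ for $x-1\le y<s(x)$, and $P_y(x)=x-y$ otherwise. Hence $Y^\pm(x,p)=s(x)$ for $2\sqrt x-1\le p<1$. Since $s$ is strictly decreasing, (O) forces $\omega(x)\notin[2\sqrt x-1,1)$ a.e. on $(0,1)$. Thus (O) already contains pointwise constraints. The constants $1$ and $-1$ are stationary solutions, but their average is not reachable.

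**Sources of the method.** Variational formulas for one interface go back to [AV, AMG2]; see also [CFGM]. Formula (4) is the usual backward solution [BCJS]. The link between inequality (7) below and monotone choices is familiar in mechanism design [Roc]. Recursion (5) is standard in isotonic regression [Rot].

## 3. The action and the entropy semigroup

Let $L(x,q)=f_i^*(q)$ for $x\in I_i$, where $f_i^*$ is the Legendre transform. Put $L(a_j,0)=-\kappa_j$, and $L(a_j,q)=f_j^*(q)$ for $q\neq0$. Then $L(x,0)=-m(x)$ everywhere. Also,
$$L\text{ is bounded on each }\mathbb R\times[-r,r],\qquad L(x,q)\ge K|q|-C_K\ \text{ for each }K>0. \tag{6}$$
Define
$$D_t(y,x)=\inf\int_0^tL(\xi,\dot\xi)\,ds,\qquad Q_tv(x)=\inf_y\,[v(y)+D_t(y,x)].$$
The first infimum is over absolutely continuous curves from $y$ to $x$. Concatenation of curves gives $Q_{t+s}=Q_tQ_s$.

**Lemma 5.** The following hold for every Borel function $L$ satisfying (6).

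**(a)** $D_t(y,x)\ge K|x-y|-C_Kt$, and $D_t$ is locally Lipschitz on $\mathbb R^2$.

**(b)** For $y\le y'$ and $x\le x'$,
$$D_t(y,x)+D_t(y',x')\le D_t(y,x')+D_t(y',x). \tag{7}$$

**(c)** Let $v$ be $K$-Lipschitz. Then $Q_tv(x)$ is Lipschitz on $\mathbb R\times[0,\infty)$, with a constant depending only on $K$ and $L$. There is $\lambda=\lambda(K)$ such that only curves of length at most $\lambda t$ are needed to compute $Q_tv(x)$. Minimizers $y$ exist, and all satisfy $|x-y|\le\lambda t$.

**(d)** If $v,\hat v$ are Lipschitz and $v'\le\hat v'$, then $(Q_tv)'\le(Q_t\hat v)'$.

*Proof.* (a) The lower bound follows from (6). For the Lipschitz bound we use a time change, as in [DF]. Let $|x-y|\le r$. By (6) and comparison with a straight line, curves of action at most $D_t(y,x)+1$ have length at most some $C=C(r,t)$. Such a curve has speed at most $2C/t$ on a set of times of measure at least $t/2$.

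For $h\le t/4$, run the curve at double speed on a subset of that set of measure $2h$. This saves time $h$ and changes the action by $O(h)$. Use the saved time to add a unit-speed segment at either end. Then both $D_t(y\pm h,x)$ and $D_t(y,x\pm h)$ are at most $D_t(y,x)+O(h)$.

(b) A curve from $y$ to $x'$ meets every curve from $y'$ to $x$. Exchange their tails at a meeting time.

(c) Let $\mu=\sup|L(\cdot,0)|$. A curve of length $l$ ending at $x$ has total cost at least $v(x)+l-C_{K+1}t$. The constant curve costs at most $v(x)+\mu t$. So any $\lambda\ge C_{K+1}+\mu$ works, and minimizers exist by (a).

Next, $v-C_Kh\le Q_hv\le v+\mu h$. Since $Q_t$ is monotone and commutes with adding constants, $|Q_{t+h}v-Q_tv|\le Ch$. With $h=|x-x'|$, appending a unit-speed segment gives
$$Q_tv(x')\le Q_{t+h}v(x')+Ch\le Q_tv(x)+C'h.$$

(d) For $x<x'$ we need
$$Q_tv(x')+Q_t\hat v(x)\le Q_tv(x)+Q_t\hat v(x').$$
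Let $y$ and $y'$ be minimizers for $Q_tv(x)$ and $Q_t\hat v(x')$. If $y\le y'$, test the two terms on the left with $y'$ and $y$, and use that $\hat v-v$ is nondecreasing. If $y>y'$, test them with $y$ and $y'$, and use (7). ∎

For our Lagrangian, enlarge $\lambda(K)$ to exceed the Lipschitz constants of the $f_i$ on $[-K-1,K+1]$. If $[x-\lambda h,x+\lambda h]\subset I_i$, Jensen's inequality gives
$$Q_hv(x)=\min_{|q|\le\lambda}\,[v(x-hq)+hf_i^*(q)]. \tag{8}$$
Hence, if $v$ is differentiable at $x\in I_i$,
$$\lim_{h\downarrow0}\frac{v(x)-Q_hv(x)}h=\max_{|q|\le\lambda}\,[qv'(x)-f_i^*(q)]=F(x,v'(x)). \tag{9}$$

We also need a lower bound for the action. Let $\phi$ be Lipschitz. Suppose that, on the range of $\xi$, we have $m\le E$ everywhere and $F(x,\phi')\le E$ a.e. Then
$$\int_0^tL(\xi,\dot\xi)\,ds\ge\phi(\xi(t))-\phi(\xi(0))-Et. \tag{10}$$
Indeed, where $\dot\xi=0$ we have $(\phi\circ\xi)'=0$ and $L=-m\ge-E$. Since $\dot\xi=0$ a.e. on the preimage of any null set, at almost every other time Fenchel's inequality gives $L\ge\phi'(\xi)\dot\xi-E$.

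**Lemma 6.** $D_T$ equals the function $D$ in (2), and $P_y$ has the a.e. expression stated in Section 2.

*Proof.* Let $\xi$ join $y$ to $x$. Since $\kappa_j$ dominates the values of $m$ in the two adjacent layers, $m$ attains its maximum over the range of $\xi$ at some $z\in\{y\}\cup\Sigma$. Then $M(y,z,x)=m(z)$. For $E\ge m(z)$, apply (10) before and after a visit to $z$, using primitives of $p^\pm(\cdot,E)$. This gives $D_T\ge D$.

Conversely, fix $z$ and put $M=M(y,z,x)$. Cut the path $y\to z\to x$ at $z$ and at the interfaces. This gives legs with signed lengths $r_k\ne0$ and fluxes $g_k$. Each function
$$\sigma_k(E)=\max\{r_kp:g_k(p)\le E\},\qquad E\ge\min g_k,$$
is continuous, concave, strictly increasing, and $o(E)$ at infinity. The bracket in (2) equals $\sum\sigma_k(E)-ET$, so it has a maximum point $E\ge M$.

By optimality, there are supergradients $t_k>0$ of $\sigma_k$ at $E$ with $\sum t_k\le T$, and with equality if $E>M$. Traversing leg $k$ at constant speed in time $t_k$ costs
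$$t_kg_k^*(r_k/t_k)=\sup_{E'\ge\min g_k}[\sigma_k(E')-t_kE']=\sigma_k(E)-t_kE.$$
Spend the remaining time at a point of the path where $m=M$. The total action is $\sum\sigma_k(E)-ET$. Hence $D_T\le D$.

Finally, $M(y,z,\cdot)$ is constant and $d_E(z,\cdot)$ is convex on each layer. So each branch of the minimum in (2) is convex there. Let $x\notin\Sigma\cup\{y\}$ be a point where $D(y,\cdot)$ and all branches are differentiable. An optimal branch touches $D(y,\cdot)$ from above at $x$, and the bracket with an optimal $E$ touches that branch from below. The three derivatives therefore agree. ∎

**Lemma 7.** Let $(U,k)$ be as in (E1) or (E2), or let $U=\mathbb R$ and $k=p^\pm(\cdot,E)$ with $E>\max m$. Let $E$ be the constant value of $F(x,k)$ on $U$, and let $\phi'=k$. Then $Q_h\phi(x)=\phi(x)-Eh$ whenever $[x-\lambda h,x+\lambda h]\subset U$.

*Proof.* Since $m\le E$ on $U$, (10) gives "$\ge$". For equality, trace a curve backward from $x$ with velocity $q_i\in\partial f_i(k)$ in $I_i$. In case (E2), choose $q_{j-1}\le0\le q_j$, and let the curve stay at $a_j$ if it gets there. In the last case the $q_i$ are nonzero and have the same sign, so the curve passes through the interfaces. In each case $L=k\dot\xi-E$ a.e. along the curve. ∎

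**Proposition 8.** If $u_0\in L^\infty$ and $v'=u_0$, then $u(t)=(Q_tv)'$ is the unique entropy solution.

*Proof. Existence.* By Lemma 5(c), $u$ is bounded and weak-* continuous in $t$. By (9), $w=Q_tv$ satisfies $w_t+F(x,w_x)=0$ a.e. So $u$ is a weak solution.

We derive (1) from order preservation, as in [CM]. Take $(U,k)$ as in (E1) or (E2), and $0\le\varphi\in C_c^\infty(U)$. Write $\vee$ for the maximum, and let $v^t$ be a primitive of $u(t)\vee k$. By Lemmas 5(d) and 7, $u(t+h)\vee k\le(Q_hv^t)'$ on $\operatorname{supp}\varphi$ for small $h$, uniformly in $t$. Therefore
$$\int[u(t+h)\vee k-u(t)\vee k]\,\varphi\,dx\le\int(v^t-Q_hv^t)\,\varphi_x\,dx. \tag{11}$$
After division by $h$, the right side is uniformly bounded. By (9) it tends to $\int F(x,u(t)\vee k)\varphi_x\,dx$. Let $\varphi$ also depend on $t$, integrate in $t$, and apply Fatou's lemma. We obtain
$$(u\vee k)_t+F(x,u\vee k)_x\le0.$$
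Since $|u-k|=2(u\vee k)-u-k$ and $F(x,k)$ is constant on $U$, this gives (1).

For the initial condition, let $K\geq\|u\|_\infty$. Take $t=0$ in (11), case (E1), and integrate over $k\in[-K,K]$. Since $\int_{-K}^K(u\vee k)\,dk=(u+K)^2/2$, we get
$$\limsup_{h\downarrow0}\int(u(h)+K)^2\varphi\,dx\le\int(u_0+K)^2\varphi\,dx.$$
Together with weak convergence and boundedness, this gives $u(h)\to u_0$ in $L^1_{loc}$.

*Uniqueness.* We recall the argument of [BKT, AKR]. It uses Panov's theorem [P] (see [AKR, §2]): if a continuous flux is constant on no interval, its bounded Kruzhkov solutions have strong $L^1_{loc}$ traces on a boundary line $x=a$. This applies in each layer by (H).

Let $u_\pm$ be the traces of an entropy solution at $a_j$. For a.e. $t$ they have a common flux value $E$, and (E2) gives
$$[\operatorname{sgn}(u_+-B_j)-\operatorname{sgn}(u_--A_j)]\,(E-\kappa_j)\le0.$$
If $E<\kappa_j$, then $u_->A_j$ and $u_+<B_j$, which contradicts this inequality. So $E\ge\kappa_j$.

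Let $\hat u$ be a second solution, with flux value $\hat E$ at $a_j$. Suppose $E>\hat E$. Sublevel sets of the fluxes are intervals, so
$$\operatorname{sgn}(u_+-\hat u_+)=\operatorname{sgn}(u_+-B_j)\le\operatorname{sgn}(u_--A_j)=\operatorname{sgn}(u_--\hat u_-).$$
Thus $\Psi=\operatorname{sgn}(u-\hat u)(F(x,u)-F(x,\hat u))$ has a nonpositive jump at $a_j$. The case $E<\hat E$ is symmetric, and the jump vanishes if $E=\hat E$.

Kruzhkov's inequality $|u-\hat u|_t+\Psi_x\le0$, valid in each layer, therefore holds on the whole line. Since $|\Psi|\le C|u-\hat u|$, integration over cones gives uniqueness. ∎

**Time reversal.** The function $L(x,-q)$ is the Lagrangian of $\tilde F(x,p)=F(x,-p)$ with the same levels $\kappa_j$. This flux satisfies (H), and its kernel is $\tilde D(y,x)=D(x,y)$. For $\Omega=\mathbb R$, (4) reads $v^*=-\tilde Q_T(-V)$. So $v^*$ is Lipschitz, and
$$\mathcal S_T^-\omega=-\tilde{\mathcal S}_T(-\omega). \tag{12}$$

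## 4. Proof of Theorem 1

By (7), $P_y(x)$ is nonincreasing in $y$ for every $x$. For $y\le y'$ and $x\le x'$, put
$$\Delta(y,y';x,x')=\int_x^{x'}(P_y-P_{y'})=D(y,x')+D(y',x)-D(y,x)-D(y',x'). \tag{13}$$
Since $D$ is continuous, $y\mapsto P_y$ is continuous in $L^1_{loc}$.

**Lemma 9.** Let $\Omega$ be an open interval, and let $\omega=V'\in L^\infty(\Omega)$.

**(a)** Conditions (C) and (O) are equivalent.

**(b)** Assume (C), and let $x\in\overline\Omega$ and $\alpha\le\beta$. Suppose that, a.e. in $\Omega$, we have $\omega\le P_\alpha$ to the right of $x$ and $\omega\ge P_\beta$ to the left of $x$. Then $\omega$ has a foot at $x$ that lies in $[\alpha,\beta]$.

**(c)** If $v\ge v^*$, and $v(y)=v^*(y)$ for some foot $y$ at $x\in\overline\Omega$, then $Q_Tv(x)=V(x)$.

*Proof.* (a) Assume (C). For each rational $y$, fix a crossing point. Let $Z$ consist of these points and the corresponding exceptional null sets in (3). If (O) failed at $x<x'$ outside $Z$, some rational $y$ would satisfy
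$$Y^+(x',\omega(x'))<y<Y^-(x,\omega(x)).$$
Then $\omega(x)<P_y(x)$ and $\omega(x')>P_y(x')$, contradicting (C).

Assume (O), and fix $y$. By monotonicity and $L^1_{loc}$ continuity, $P_{y+1/n}\to P_y$ outside a null set $Z_y$. Suppose that $x<x'$ lie outside $Z\cup Z_y$, with $\omega(x)<P_y(x)$ and $\omega(x')>P_y(x')$. Then $\omega(x)<P_{y+1/n}(x)$ for some $n$, so
$$Y^-(x,\omega(x))\ge y+1/n>y\ge Y^+(x',\omega(x')),$$
a contradiction. Thus, up to a null set, $\{\omega>P_y\}$ lies to the left of $\{\omega<P_y\}$. This is (C).

(b) Consider the set of $y$ for which $\omega\le P_y$ a.e. to the right of $x$, and the set of $y$ for which $\omega\ge P_y$ a.e. to the left of $x$. Both are closed, and by (C) they cover $[\alpha,\beta]$. They contain $\alpha$ and $\beta$ respectively, so they meet in $[\alpha,\beta]$.

(c) By (4), $v\ge v^*$ implies $Q_Tv\ge V$ on $\overline\Omega$. By (3), $V-D(y,\cdot)$ attains its maximum over $\overline\Omega$ at $x$. Hence $v(y)+D(y,x)=V(x)$. ∎

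**Lemma 10.** Let $v$ be Lipschitz, $V=Q_Tv$ and $\omega=V'$. Every minimizer $y$ for $Q_Tv(x)$ is a foot of $\omega$ at $x$. Moreover, $\omega$ satisfies (C) on $\mathbb R$.

*Proof.* Let $x<s<s'$, and let $y'$ be a minimizer for $s$. If $y'<y$, then (7) gives
$$v(y)+D(y,s)\le v(y)+D(y,x)+D(y',s)-D(y',x)\le v(y')+D(y',s).$$
So $y$ is also a minimizer for $s$. We may therefore assume $y'\ge y$. Then
$$V(s')-V(s)\le D(y',s')-D(y',s)\le D(y,s')-D(y,s).$$
Thus $\omega\le P_y$ a.e. on $(x,\infty)$. The inequality on $(-\infty,x)$ is symmetric.

Now fix any $y\in\mathbb R$. Let $x_*$ be the infimum of the points that have a minimizer $\ge y$. To the right of each such point, $\omega\le P_y$ a.e. Each point $x<x_*$ has a minimizer $<y$, so $\omega\ge P_y$ a.e. to its left. Hence (3) holds at $x_*$. ∎

*Proof of Theorem 1.* Lemma 10 gives 1⇒2, Lemma 9(a) gives 2⇔3, and 4⇒1 is clear.

Assume (C), and fix $x$. If $\omega\ge P_\alpha$ a.e. on $(\alpha,x)$, integration gives
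$$D(\alpha,x)\le D(\alpha,\alpha)+\|\omega\|_\infty(x-\alpha)\le\mu T+\|\omega\|_\infty(x-\alpha).$$
By Lemma 5(a), this is impossible for $x-\alpha$ large. For such $\alpha$, (C) forces $\omega\le P_\alpha$ a.e. on $(x,\infty)$. Similarly, $\omega\ge P_\beta$ a.e. on $(-\infty,x)$ for $\beta$ large. Lemma 9(b) provides a foot at $x$, and Lemma 9(c) gives $Q_Tv^*(x)=V(x)$. This proves 2⇒4.

(a) Fix $y$. If (3) holds for two profiles at points $s_1,s_2$, it holds for their maximum at $\max(s_1,s_2)$ and for their minimum at $\min(s_1,s_2)$. For a weak-* convergent sequence, take a subsequence whose crossing points converge in $[-\infty,\infty]$, and pass to the limit in (3). These arguments work on any interval.

(b) If $F(x,v')\le E$ and $E\ge\max m$, then (10) gives $Q_hv\ge v-Eh$. Hence $Q_hQ_tv\ge Q_tv-Eh$, and (9) gives $F(x,(Q_tv)')\le E$. The backward statement follows from (12).

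(c) Sufficiency is Lemma 9(c). Conversely, normalize the primitive $v$ of $u_0$ so that $Q_Tv=V$. Then $v\ge v^*$. A minimizer $y$ for $x$ is a foot at $x$, and $v(y)=V(x)-D(y,x)\le v^*(y)$. ∎

**Remark.** The equivalences and parts (a) and (c) used only Lemma 5. They therefore hold for the map $v'\mapsto(Q_Tv)'$ of any Borel Lagrangian satisfying (6), with $D=D_T$. This includes the smooth space-dependent fluxes of [CPS], whose entropy solutions have this representation [CPS, §2]. So (O) is necessary and sufficient there too.

## 5. Proof of Theorem 2

We first show that for every $K$ there is $\rho=\rho(K)$ such that, for all $y$,
$$P_y\ge K\ \text{ a.e. on }(y+\rho,\infty),\qquad P_y\le-K\ \text{ a.e. on }(-\infty,y-\rho). \tag{14}$$
Choose $E>\max m$ with $p^+(\cdot,E)\ge K$. This profile is stationary by Lemma 7. By Lemmas 5(c) and 10, it has a foot $y'\ge y$ at $x=y+\lambda T$. To the right of $x$ we get $K\le p^+(\cdot,E)\le P_{y'}\le P_y$. The second bound follows in the same way from $p^-$.

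**2⇒1.** By Lemma 9(a,b), $W$ has a foot in $[\alpha,\beta]$ at every point of $\overline\Omega$. Define $v^*$ by (4), with $V'=W$. Since $\Omega$ is bounded, Lemma 5(a) shows that $v^*$ is locally Lipschitz and that $v^*(y)/|y|\to-\infty$ as $|y|\to\infty$. Hence $\bar u$ has a primitive $\bar v\ge v^*$.

Choose $\chi\in C_c^\infty((b_1,b_2))$ with $0\le\chi\le1$ and $\chi=1$ on $[\alpha,\beta]$. Put
$$v=\chi v^*+(1-\chi)\bar v.$$
Then $v$ is Lipschitz, $v\ge v^*$, and $v=v^*$ on $[\alpha,\beta]$. Also $v'=\bar u$ outside $(b_1,b_2)$. By Lemma 9(c), $u_0=v'$ is the required control.

**1⇒2.** Condition (O) follows from Theorem 1. Take $K>\|W\|_\infty$ and $\rho=\rho(K)$. By (3) and (14), every foot $y$ of $W$ at a point $x\in\Omega$ satisfies $|x-y|\le\rho$.

Let $\Lambda$ exceed the Lipschitz constant of $D$ on $[c_1-\rho-1,c_2+\rho+1]\times\overline\Omega$. Apply statement 1 with $\bar u=\Lambda$ on $(-\infty,b_1)$ and $\bar u=-\Lambda$ on $(b_2,\infty)$. Let $v$ be a primitive of the resulting control.

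By Lemma 10, minimizers for points of $\Omega$ lie in $[c_1-\rho,c_2+\rho]$. Limits of minimizers are minimizers, so $c_1$ and $c_2$ have minimizers $y_1$ and $y_2$ in that interval. If $y_i\ge b_2$, moving $y_i$ slightly to the right would decrease $v+D(\cdot,c_i)$, by the choice of $\Lambda$. The case $y_i\le b_1$ is excluded similarly.

Thus $y_1,y_2\in(b_1,b_2)$, and Lemma 10 gives $P_{y_2}\le W\le P_{y_1}$ a.e. on $\Omega$. Take $\alpha=\min(y_1,y_2)$ and $\beta=\max(y_1,y_2)$. ∎

## 6. Proof of Theorem 3

Write $\mathcal I(\omega)=\int\ell(x,\omega(x))\,dx$. We must minimize $\mathcal I$ over $\mathcal R$.

### Step 1. Reduction to a bounded class

Enlarge $K_0$ so that $K_0\ge\max|\theta_i|$. Then enlarge $R_0$ so that $\Sigma\subset(-R_0+\lambda T,R_0-\lambda T)$, where $\lambda=\lambda(K_0)$ is valid for both $F$ and $\tilde F$. The assumptions on $\ell$ still hold.

Let $\Theta'=\theta$. For $|x|\ge R_0$, (8) gives $Q_T\Theta(x)=\Theta(x)-Tm(x)$, and the constant curve attains this value. Thus, in that region, $D(x,x)=-Tm(x)$, the profile $\omega^0=\mathcal S_T\theta$ equals $\theta$, and $x$ is a foot of $\omega^0$ at $x$.

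Set $R=R_0+\rho(K_0)$ and $\Omega=(-R,R)$. Using (14) and the feet of $\omega^0$ at $\pm R$, we have a.e.
$$P_R\le-K_0\ \text{ and }\ P_{-R}\ge K_0\quad\text{for }|x|<R_0,\qquad P_R\le\theta\le P_{-R}\quad\text{for }R_0<|x|<R. \tag{15}$$

Let $\mathcal K$ be the set of profiles $\omega$ such that $\omega=\theta$ outside $\Omega$, $\omega$ satisfies (C) on $\Omega$, and $P_R\le\omega\le P_{-R}$ a.e. on $\Omega$. This set is bounded in $L^\infty$. By the proof of Theorem 1(a), it is sequentially weak-* compact.

We claim that $\mathcal K\subset\mathcal R$. Let $\omega\in\mathcal K$. We check (C) on $\mathbb R$.

- If $y\ge R$, then $y$ is a foot of $\omega$ at $y$. Indeed, $\omega=\omega^0$ outside $\Omega$, and $\omega\ge P_R\ge P_y$ in $\Omega$. The case $y\le-R$ is symmetric.
- If $|y|<R$, then $\omega\ge P_{-R}\ge P_y$ on $(-\infty,-R)$ and $\omega\le P_R\le P_y$ on $(R,\infty)$. So (3) extends from $\Omega$ to $\mathbb R$.

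This proves the claim. The first case also gives $v^*(y)=V(y)+Tm(y)$ for $|y|\ge R$, with the supremum in (4) taken over $\mathbb R$. Hence $\mathcal S_T^-\omega=\theta$ outside $\Omega$.

Given $\omega\in\mathcal R$, define $\hat\omega=\max(P_R,\min(\omega,P_{-R}))$ on $\Omega$, and $\hat\omega=\theta$ elsewhere. The fans are ordered, so each satisfies (C). Since (C) is preserved by maxima and minima, $\hat\omega\in\mathcal K$. By (15) and the assumptions on $\ell$, we have $\mathcal I(\hat\omega)\le\mathcal I(\omega)$. Therefore
$$\inf\mathcal J=\inf_{\mathcal K}\mathcal I<\infty.$$

### Step 2. Proof of (a)

If $\ell(x,\cdot)$ is convex, $\mathcal I$ is weak-* lower semicontinuous on $\mathcal K$, so it attains its minimum.

For the other case, let $\omega=V'\in\mathcal K$. The functions $Q_tv^*$ have a Lipschitz constant independent of $\omega$ and $t$. Let $\lambda$ correspond to this constant, and put $\tau=\tau(x)=\min(T,\delta(x)/(2\lambda))$. Apply (8) to $V=Q_\tau(Q_{T-\tau}v^*)$ at $x\in I_i$, and let $q\in[-\lambda,\lambda]$ be optimal. Testing with the segment from $x-\tau q$ to $x+h$ gives
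$$V(x+h)-V(x)\le\tau\,[f_i^*(q+h/\tau)-f_i^*(q)]\qquad\text{for }|h|<\delta(x). \tag{16}$$

Suppose the $f_i$ are strictly convex, so that $f_i^*\in C^1$. Let $V_k'\rightharpoonup V'$ in $\mathcal K$, with primitives normalized so that $V_k\to V$ locally uniformly. Fix $x\in I_i$ at which all these functions are differentiable. By (16), $V_k'(x)=(f_i^*)'(q_k)$. Every limit point $q$ of $(q_k)$ satisfies (16) for $V$, so $V'(x)=(f_i^*)'(q)$. Hence $V_k'\to V'$ a.e. By dominated convergence, $\mathcal I$ again attains its minimum on $\mathcal K$.

In both cases, applying $\mathcal S_T^-$ to a minimizer gives the required control. The last assertion of (a) follows from Theorem 1(a) and the identity
$$\mathcal I(\max(\omega,\hat\omega))+\mathcal I(\min(\omega,\hat\omega))=\mathcal I(\omega)+\mathcal I(\hat\omega).$$

### Step 3. A weighted variation bound

From now on the fluxes are uniformly convex, so each $(f_i^*)'$ is Lipschitz. Constants $C$ do not depend on $n$ or on $\omega\in\mathcal K$.

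Adding (16) for $h$ and $-h$ gives $\omega'\le C/\delta$ in $\mathcal D'(\mathbb R\setminus\Sigma)$. For each integer $k\ge0$, the set $\{x\in\overline\Omega:2^{-k-1}\le\delta\le2^{-k}\}$ is a union of at most $C$ intervals of length at most $2^{-k}$. On each of them, the positive part of the measure $\omega'$ has mass at most $C$. Since $\omega$ is bounded, $|\omega'|$ also has bounded mass there. Summing over $k$ gives
$$\int_{\Omega\setminus\Sigma}\sqrt\delta\;d|\omega'|\le C.$$

Let $\eta=\int_{J_i}\delta^{-1/2}$, so that $\eta\le C/n$. Since $|(\sqrt\delta)'|\le\frac12\delta^{-1/2}$, the oscillation of $\sqrt\delta$ on a cell is at most $\eta/2$. Also, $|J_i|\le\eta\sup_{J_i}\sqrt\delta$. So cells with $\inf_{J_i}\sqrt\delta\ge\eta$ satisfy $|J_i|\le2\eta\inf_{J_i}\sqrt\delta$. The other cells lie in $\{\delta\le4\eta^2\}$ and have total length at most $C\eta^2$. Writing $\operatorname{osc}$ for the essential oscillation, we obtain
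$$\sum_i|J_i|\operatorname{osc}_{J_i}\omega\le C/n\qquad\text{for all }\omega\in\mathcal K. \tag{17}$$

### Step 4. Two estimates for $\Delta$

Let $-R\le y_0\le\dots\le y_n\le R$. Define three profiles, equal to $\theta$ outside $\Omega$. On $J_i$, the first equals $P_{y_{i-1}}$ and the second equals $P_{y_i}$. The third equals $P_{y_{i-1}}$ on the left half of $J_i$ and $P_{y_i}$ on the right half.

In each profile the index of the fan is nondecreasing in $x$, so all three lie in $\mathcal K$. On $J_i$, the difference $P_{y_{i-1}}-P_{y_i}$ is a.e. at most the sum of their three oscillations. Thus (17) gives
$$\sum_i\Delta(y_{i-1},y_i;x_{i-1},x_i)\le C/n. \tag{18}$$

The same argument applies to the reversed flux $\tilde F$, with the same $R$ and the same grid. By (13), transposing $D$ exchanges the two pairs of arguments of $\Delta$. Hence, for all $-R\le z_0\le\dots\le z_n\le R$,
$$\sum_j\Delta(x_{j-1},x_j;z_{j-1},z_j)\le C/n. \tag{19}$$

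### Step 5. Proof of (b)

Let $\omega\in\mathcal K$. By Lemma 9(b), it has a foot $y_i\in[-R,R]$ at each $x_i$. If $y_{i-1}>y_i$, then (3) shows that $y_{i-1}$ is also a foot at $x_i$. So we may take $(y_i)$ nondecreasing.

On $J_i$ we have $P_{y_i}\le\omega\le P_{y_{i-1}}$. Let $\omega^1$ equal $P_{y_i}$ on $J_i$ and $\theta$ outside $\Omega$. By (18), $\|\omega-\omega^1\|_{L^1}\le C/n$.

Let $j(i)$ be the least $j\ge1$ with $y_i\le x_j$, and let $\omega^2$ be the corresponding staircase. The cells with $j(i)=j$ fill a possibly degenerate interval $[z_{j-1},z_j]$, where $-R=z_0\le\dots\le z_n=R$. On that interval,
$$0\le\omega^1-\omega^2\le P_{x_{j-1}}-P_{x_j}.$$
By (19), $\|\omega^1-\omega^2\|_{L^1}\le C/n$.

Thus every element of $\mathcal K$ is within $C/n$ of a staircase in $L^1$. Apply this to a minimizer of $\mathcal I$. The Lipschitz bound on $\ell$ gives $G_{n,n}\le\min\mathcal J+C/n$. Staircases lie in $\mathcal K\subset\mathcal R$, so $\mathcal S_T\mathcal S_T^-\omega_n=\omega_n$. ∎

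The order $1/n$ cannot be improved for this scheme. Take $N=0$, $f=u^2/2$ and $\ell=|p|$, so that $\min\mathcal J=0$. Every staircase has slope $1/T$ on each cell, and so costs at least $\sum|J_i|^2/(4T)=R^2/(Tn)$.

## 7. Proof of Proposition 4

We use two classical facts about $w_t+H(w_x)=0$ with $H\in C^2$ and Lipschitz data.

- The $x$-derivative of the viscosity solution is the Kruzhkov solution for the flux $H$ [KR].
- Hopf's formula [BE]: if $w(x,0)=\min_{p\in[a,b]}(px+\psi(p))$ with $\psi$ convex and continuous, then $w(x,t)=\min_{p\in[a,b]}(px+\psi(p)-tH(p))$.

Choose a compact interval on which $f$ is not convex, and choose $E$ larger than the maximum of $f$ there. Let $(a,b)$ be the component of $\{f<E\}$ containing this interval. Then $\omega=b\mathbf 1_{x<0}+a\mathbf 1_{x>0}$ is an admissible stationary shock, so $\omega\in\mathcal R$. It has the primitive $\min_{p\in[a,b]}px$.

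Let $\check f$ be the convex envelope of $f$ on $[a,b]$. Hopf's formula with $H=-f$ shows that $\mathcal S_T^-\omega$ has the primitive
$$\min_{p\in[a,b]}(px+Tf(p))=\min_{p\in[a,b]}(px+T\check f(p)).$$
Applying it again with $H=f$ shows that $\mathcal S_T\mathcal S_T^-\omega$ has the primitive
$$w(x)=\min_{p\in[a,b]}\big(px+T(\check f-f)(p)\big).$$
Since $f$ is not convex on $[a,b]$, we have $w(0)<0$. On the other hand, $w(x)-ax\to T(\check f-f)(a)=0$ as $x\to+\infty$. So $w'$ is not a.e. equal to $a$ on $(0,\infty)$, and $w'\ne\omega$. ∎
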